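# The regularity of normal cut algebras, by averaging cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koley and Römer computed the Castelnuovo–Mumford regularity of a normal cut algebra when the graph is bipartite or contains a triangle, and bounded it in the remaining case. Their proof uses the facet description of cut polytopes of $K_5$-minor-free graphs. We give a short proof that uses neither facet descriptions nor graph minors, and we show that their bound is always attained. Their other principal results follow by the same method.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $m\ge1$ edges, and let $\mathbb K$ be a field. For $A\subseteq V$, the *cut* $\delta(A)\in\{0,1\}^E$ is the indicator vector of the edges with exactly one end in $A$. We write $\delta(v)$ for $\delta(\{v\})$, $\chi_e$ for the unit vector of an edge $e$, and $\mathbf 1,\mathbf 2\in\mathbb Z^E$ for the constant vectors.

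Let $P$ be the convex hull of the cuts, $L$ the group they generate, and $M$ the monoid generated by the vectors $(\delta(A),1)$. Since $\delta(\emptyset)=0$, the group of $M$ is $L\times\mathbb Z$. The *cut algebra* of Sturmfels and Sullivant [SS] is $\mathbb K[G]=\mathbb K[M]$, graded by the last coordinate. It is normal exactly when, for every $k\ge1$, each point of $L\cap kP$ is a sum of $k$ cuts.

**Theorem 1.** *If $\mathbb K[G]$ is normal, then*

$$
\operatorname{reg}\mathbb K[G]=
\begin{cases}
m-1&\text{if $G$ is bipartite,}\\
m-2&\text{if $G$ is triangle-free and not bipartite,}\\
m-3&\text{if $G$ contains a triangle.}
\end{cases}
$$

### Previous results

The first results on this regularity are due to Nagel and Petrović [NP] and to Römer and Saeedi Madani [RS]. The strongest result I know is the main regularity theorem of Koley and Römer [KR, Theorem 6.3]. It is Theorem 1 with only "$\le m-2$" in the middle case.

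Their proof uses three ingredients:

- normality excludes a $K_5$ minor;
- the Barahona–Mahjoub theorem [BM] lists all facets of $P$ for such graphs;
- their own description of canonical modules of Gorenstein cut algebras handles the triangle case.

They obtain equality in the middle case for ring graphs by an induction over clique sums [KR, Theorem 6.6]. They also classify the connected graphs of regularity at most $4$ [KR, Theorem 6.10]. That proof uses algebra retracts, a degree-six generator of the cut ideal of $K_5$, a normality theorem of Ohsugi [O1], and a case analysis.

Later work concerns normality itself [LM, Le] and Gröbner bases [O3]. I know of no other proof of the regularity theorem.

### What is new

1. **A simpler proof.** Steps 1–3 of Section 2 prove [KR, Theorem 6.3] in full, without any of the three ingredients above. We recognize interior points as averages, so we never need to know all the facets. The only outside input is the textbook formula (1), which [KR] also uses.
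2. **A stronger theorem.** Step 4 proves equality in the middle case for every normal cut algebra.
3. **Shorter deductions.** The ring graph formula becomes a special case. The classification needs no case analysis and extends to regularity at most $6$ (Section 3). Section 4 reproves the Gorenstein and seminormality theorems of [KR].

The reduction to interior lattice points, the test points in Steps 1 and 2, and the parity obstruction in Step 2 are as in [KR]. Identity (2), the barycentre of $P$, the triangle inequalities and switching are classical [BM, DL]. The idea of writing $\mathbf 2$ as a sum of three cuts, and its link with four-colourings, is due to Speyer; see [LM, Theorem 4].

## 2. Proof of Theorem 1

Let $c$ be the least integer $k\ge1$ for which the interior of $kP$ contains a point of $L$. We check below that $\dim P=m$.

If $\mathbb K[G]$ is normal, then it is Cohen–Macaulay by Hochster's theorem. By the Danilov–Stanley theorem, its canonical module is spanned by the monomials $(x,k)$ with $x\in L\cap\operatorname{int}(kP)$. The regularity of a standard graded Cohen–Macaulay algebra is its dimension minus the least degree of its canonical module. See [BG, Chapter 6] for these facts. Thus, in the normal case,

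$$
\operatorname{reg}\mathbb K[G]=m+1-c. \tag{1}
$$

To compute $c$ we use the following observation.

> **Averaging.** If finitely many points of a polytope affinely span $\mathbb R^E$, then their average is an interior point.

Indeed, a supporting hyperplane through the average would contain all the points.

**Step 1: $c\le4$.** For every edge $uv$,

$$
\delta(u)+\delta(v)-\delta(\{u,v\})=2\chi_{uv}. \tag{2}
$$

Hence $2\mathbb Z^E\subseteq L$, and the cuts, which include $0$, affinely span $\mathbb R^E$. Each edge is cut by exactly half of the sets $A\subseteq V$. Averaging over all $A$ gives $\frac12\mathbf 1\in\operatorname{int}P$. Therefore $\mathbf 2\in L\cap\operatorname{int}(4P)$.

**Step 2: $c\ge2$, with equality exactly when $G$ is bipartite.** The coordinates of an interior point of $kP$ lie strictly between $0$ and $k$. So $P$ has no interior integer point, and $\mathbf 1$ is the unique interior integer point of $2P$.

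If $G$ is bipartite, then $\mathbf 1$ is a cut and lies in $L$. If $G$ has an odd cycle, then $\mathbf 1\notin L$, because every cut, and hence every element of $L$, has an even sum on each cycle.

**Step 3: if $G$ has a triangle, then $c\ge4$.** Let $e,f,g$ be its edges. Every cut restricts to $000$, $110$, $101$ or $011$ on them. So the four nonconstant affine functions

$$
x_e+x_f-x_g,\quad x_e-x_f+x_g,\quad -x_e+x_f+x_g,\quad 2k-x_e-x_f-x_g \tag{3}
$$

are nonnegative on $kP$. At a point of $L\cap\operatorname{int}(kP)$ they are positive and even. Their sum is $2k$, so $2k\ge8$.

*By (1), this completes the proof of the Koley–Römer theorem.* Steps 1–3 hold for every graph. The next step gives the new equality.

**Step 4: if $\mathbb K[G]$ is normal and $G$ is triangle-free, then $c\le3$.**

For $B\subseteq V$, *switching at $B$* is the affine symmetry of $kP$ that replaces $x_e$ by $k-x_e$ on the edges cut by $B$. It sends $\sum_{i=1}^k\delta(A_i)$ to $\sum_{i=1}^k\delta(A_i\triangle B)$. It has the following consequence:

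$$
\text{If } p\in\{0,2\}^E \text{ is a sum of four cuts, then it is a sum of three cuts.} \tag{4}
$$

To see this, write $p=\sum_{i=1}^4\delta(A_i)$ and switch at $A_4$. The fourth cut becomes zero. The sum is unchanged, since every edge cut by $A_4$ has $p_e=2=4-p_e$.

For $S\subseteq V$, let $p_S$ be $0$ on the edges inside $S$ and $2$ on all other edges. The average of $\delta(A)$ over $A\subseteq V\setminus S$ is $p_S/4$. So $p_S\in L\cap4P$, and by normality and (4) we have $p_S\in3P$. We apply this twice.

- If $S$ consists of the ends of an edge $e$, we get $\mathbf 2-2\chi_e\in3P$.
- If $S$ consists of a vertex $v$ and its neighbours, then the edges inside $S$ are exactly those at $v$, because $G$ is triangle-free. Switching $p_S\in 3P$ at $\{v\}$ gives $\mathbf 2+\delta(v)\in3P$.

Since $\sum_v\delta(v)=\sum_e2\chi_e$, these $m+|V|$ points have average $\mathbf 2$. Their affine span contains $\mathbf 2$ and every $\mathbf 2-2\chi_e$, so it is $\mathbb R^E$. Hence $\mathbf 2\in L\cap\operatorname{int}(3P)$.

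Thus $c=2,3,4$ in the three cases of Theorem 1, and (1) finishes the proof. ∎

## 3. Ring graphs and small regularity

To *eliminate* a vertex, make its neighbours pairwise adjacent and then delete it. A graph has *treewidth at most $3$* if its vertices can be eliminated one by one, each having degree at most $3$ when it is eliminated.

**Proposition 2.** *If $G$ has treewidth at most $3$, then $\mathbb K[G]$ is normal.*

This is a consequence of Ohsugi's theorems on edge deletion and clique sums [O1]. His argument uses [BM], so we give a direct proof in the appendix.

A *ring graph* is a graph whose components are built from edges and cycles by successively gluing on one such piece along a vertex or an edge.

**Corollary 3** ([KR, Theorem 6.6]). *The formula of Theorem 1 holds for every ring graph with at least one edge.*

*Proof.* Eliminating the new vertices of the last piece, each of degree at most $2$, undoes the last gluing. So Proposition 2 applies. ∎

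**Corollary 4.** *Let $0\le r\le6$. Then $\operatorname{reg}\mathbb K[G]=r$ if and only if one of the following holds:*

- *$G$ is bipartite and $m=r+1$;*
- *$G$ is triangle-free and not bipartite, and $m=r+2$;*
- *$G$ contains a triangle and $m=r+3$.*

*Proof.* The inequality "$\ge$" in (1) holds without normality [HKN, p. 5952]. We recall why. Let $\overline R$ be the normalization of $R=\mathbb K[G]$, and let $\mathfrak m$ be the graded maximal ideal of $R$. Since $\dim(\overline R/R)\le m$, the map
$$H^{m+1}_{\mathfrak m}(R)\to H^{m+1}_{\mathfrak m}(\overline R)$$
is onto. Its target is the graded dual of the canonical module of $\overline R$, so it is nonzero in degree $-c$. Together with Step 1, this gives

$$
\operatorname{reg}R=\max\{i+j:H^i_{\mathfrak m}(R)_j\ne0\}\ge m+1-c\ge m-3.
$$

Each side of the claimed equivalence therefore forces $m\le9$. A graph with at most nine edges has a vertex of degree at most $3$, and eliminating it does not increase the number of edges. So $G$ has treewidth at most $3$. Now apply Proposition 2 and Theorem 1. ∎

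The only connected triangle-free non-bipartite graphs with at most six edges are $C_5$ and $C_5$ with a pendant edge. For connected graphs, Corollary 4 thus gives the list of [KR, Theorem 6.10]:

| $r$ | bipartite | triangle-free, not bipartite | with a triangle |
|---|---|---|---|
| 2 | trees with 3 edges | none | all with 5 edges |
| 3 | trees with 4 edges, and $C_4$ | $C_5$ | all with 6 edges |
| 4 | all with 5 edges | $C_5$ with a pendant edge | all with 7 edges |

## 4. Canonical modules and seminormality

The next statement gives [KR, Theorem 5.2], first stated in [O2, Remark 5.2]. The two cases there concern certain bipartite graphs and bridgeless chordal graphs. The latter contain triangles, so they are not bipartite.

**Theorem 5.** *If $\mathbb K[G]$ is normal and Gorenstein, then its canonical module is generated by the monomial $(\mathbf 1,2)$ if $G$ is bipartite, and by $(\mathbf 2,4)$ otherwise.*

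*Proof.* The canonical module is principal. So $L\cap\operatorname{int}(cP)$ consists of one point $x$, and $(x,c)$ is the generator. By normality, $x$ is a sum of $c$ cuts. Every switching sends it to an interior point that is again a sum of $c$ cuts, and so fixes it. Thus $x_e=c-x_e$ for every edge $e$. In particular $c$ is even, and Steps 1 and 2 determine it. ∎

The monoid $M$ is *seminormal* if $y\in L\times\mathbb Z$ and $2y,3y\in M$ imply $y\in M$.

**Theorem 6** ([KR, Theorem 4.3 and Corollary 4.4]). *If $G$ has a $K_5$ minor, and in particular if $G=K_5$, then $M$ is not seminormal.*

*Proof.* Partition $V$ into $b$ connected parts, five of which are pairwise adjacent. Let $p=\sum_B\delta(B)$, summed over the parts. It is $0$ inside parts and $2$ between them.

Consider the $2^b$ vectors $(\delta(A),1)$ with $A$ a union of parts, including $A=\emptyset$. The vector $y=(p,4)$ is an integer combination of them, and their sum is $sy$ with $s=2^{b-2}$. Adding a large multiple of this sum to each of $0,y,\dots,(s-1)y$ shows that $ny\in M$ for all large $n$.

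Suppose that $M$ is seminormal. Then $y\in M$, since otherwise the largest $n$ with $ny\notin M$ would contradict the definition. By (4), $p=\delta(A_1)+\delta(A_2)+\delta(A_3)$ for some sets $A_i$.

No $A_i$ splits a part, because the parts are connected and $p$ vanishes inside them. Each edge between parts lies in two of the three cuts, so it is cut by $A_1$ or $A_2$. Membership in $A_1$ and $A_2$ therefore properly colours five pairwise adjacent parts with four colours, which is impossible. ∎

## Appendix. A direct proof of Proposition 2

This appendix is used only for Corollaries 3 and 4. It adapts the extension and gluing arguments of [O1].

Fix $k\ge1$ and $x\in\{0,\dots,k\}^E$. Consider walks in which some steps are *marked*. A step along $e$ costs $k-x_e$ if it is marked and $x_e$ otherwise. Call $x$ *admissible* if:

- $x$ has an even sum on every cycle;
- every cycle with an odd number of marks costs at least $k$.

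Both conditions then hold for all closed walks. Indeed, a closed walk splits into cycles and back-and-forth traversals of single edges. All costs are nonnegative, and a back-and-forth traversal with one mark costs $k$.

Every $x\in L\cap kP$ is admissible. The parity condition was noted in Step 2. For a single cut and $k=1$, a cycle with an odd number of marks has nonnegative odd cost, hence cost at least $1$. The condition for $x$ follows by taking convex combinations and scaling.

It remains to show that, in treewidth at most $3$, every admissible $x$ is a sum of $k$ cuts.

**(a) Complete graphs on at most four vertices.** Since its cycle sums are even, $x$ is congruent to a cut modulo $2$. So $x\in L$ by (2). Write $(x,k)=\sum_D n_D(D,1)$ with integers $n_D$, where $D$ runs over the distinct cuts.

On at most three vertices, the coefficients are unique and nonnegative. They are $k$ for $K_1$, they are $x_e$ and $k-x_e$ for $K_2$, and they are the halves of the numbers (3) for $K_3$. The last are nonnegative by admissibility.

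In $K_4$, the four cuts $\delta(v)$ sum to $\mathbf 2$, and so do the other four cuts. Using this relation, arrange that the least of the coefficients $n_{\delta(v)}$ is $0$, attained at $u$, say. The other four cuts are $D_w=\delta(\{u\}\triangle\{w\})$ for $w\in V$. The only cuts that agree with $\delta(u)$ on the triangle $V\setminus\{w\}$ are $\delta(u)$ and $D_w$. So $n_{D_w}=n_{D_w}+n_{\delta(u)}$ is one of the coefficients for that triangle, and is nonnegative.

**(b) Adding an edge.** Let $a,b$ be nonadjacent vertices with a common neighbour. Let $W$ be a cheapest $a$–$b$ walk with an even number of marks, and let $t$ be its cost. The costs of a two-edge path with no marks and with two marks add up to $2k$, so $0\le t\le k$.

Setting $x_{ab}=t$ gives an admissible vector on $G+ab$. To check this, take a new cycle, consisting of $ab$ and an $a$–$b$ path $Q$. The sums of $x$ along $Q$ and $W$ have the same parity, which is that of $t$. So the cycle has an even sum.

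Now give the cycle an odd number of marks. If $ab$ is marked, then $Q$ has an even number of marks, and the cycle costs at least $(k-t)+t=k$. Otherwise, replacing $ab$ by $W$ gives a closed walk in $G$ with the same cost and an odd number of marks. The cost is again at least $k$.

**(c) Induction on the number of vertices.** Let $v$ be the first vertex to be eliminated and $N$ its set of neighbours, so $|N|\le3$. By (b), we may assume that $N$ is a clique. Then $x$ is a sum of $k$ cuts on $G-v$ by induction, and on the clique $N\cup\{v\}$ by (a).

By the uniqueness in (a), the two lists of cuts restrict to the same multiset of cuts on $N$. Pair them accordingly, or arbitrarily if $N$ is empty. After taking complements where necessary, the vertex sets in each pair agree on $N$. Their unions define $k$ cuts of $G$ with sum $x$. ∎
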